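\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
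\newcommand{\fp}{\mathfrak{p}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\dual}[1]{{#1}^{\wedge}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\begin{document}

\title[The Hasse norm principle -- asymptotic formulae]{The Hasse norm principle for abelian extensions -- asymptotic formulae}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every number field $k$ and every non-cyclic finite abelian group $G$, we prove an asymptotic formula for the number of $G$-extensions of $k$ that fail the Hasse norm principle. This gives the exact rate of decay in the density zero theorems of Frei, Loughran and Newton. More generally, we count $G$-extensions with a prescribed knot group or a prescribed set of decomposition groups, ordered by discriminant, by conductor, or by any other counting function.
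\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The problem}
Let $k$ be a number field with absolute Galois group $\Gamma_k$, and write $k_m=k(\mu_m)$. Let $G$ be a non-trivial finite abelian group of exponent $n$, written additively, and let $Q$ be the least prime factor of $n$. A \emph{$G$-extension} of $k$ is a continuous surjection $\varphi:\Gamma_k\to G$. We denote by $K_\varphi$ the field it cuts out, by $\Delta(\varphi)$ the norm of the discriminant of $K_\varphi/k$, and by $\varphi_v$ its restriction to $\Gamma_{k_v}$. By Wright \cite{Wri}, the number of $G$-extensions with $\Delta(\varphi)\le B$ is asymptotic to a positive multiple of $B^{1/\alpha(G)}(\log B)^{\nu(k,G)-1}$, where
\[
\alpha(G)=|G|(1-Q^{-1}),\qquad \nu(k,G)=(|G[Q]|-1)/[k_Q:k].
\]
For this ordering, Frei, Loughran and Newton \cite{HNP,Cor} proved the following.
\begin{enumerate}
\item If $G=\ZZ/n\ZZ\oplus(\ZZ/Q\ZZ)^r$, then the extensions that fail the Hasse norm principle have density zero.
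\item If $G[Q]$ is not cyclic, then the extensions whose norm one torus satisfies weak approximation have density zero.
\end{enumerate}
For all groups not covered by (1), the failures of the Hasse norm principle have positive lower density \cite{HNP}, and Koymans and Rome \cite{KR2} showed that their density exists.

Statements (1) and (2) do not say how large the exceptional sets are. To our knowledge this has been determined only over $\QQ$. Rome \cite{Rom} treated $G=(\ZZ/2\ZZ)^2$. Koymans and Rome \cite{KR1} proved an asymptotic formula in (2) for every $G$, which also counts the failures of the Hasse norm principle when $\wedge^2G$ has prime order. This leaves out, for instance, the triquadratic fields that fail the Hasse norm principle. We solve both problems for all $k$ and $G$.

\subsection{The results}
Here is the sharp form of (1). (If $r=0$ there are no failures, by Hasse's theorem.)

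\begin{theorem}\label{thm:HNP}
Let $G=\ZZ/n\ZZ\oplus(\ZZ/Q\ZZ)^r$ with $r\ge1$. Among the $G$-extensions of $k$ with $\Delta(\varphi)\le B$, the proportion that fail the Hasse norm principle is asymptotic to $c(\log B)^{-\kappa}$, where $c=c(k,G)>0$ and
\[
\kappa=\frac{(Q-1)^2}{[k_Q:k]}\cdot
\begin{cases}
Q^{r-2}(Q+1)&\text{if }Q^2\nmid n,\\
Q^{r-1}&\text{if }Q^2\mid n.
\end{cases}
\]
\end{theorem}

Now let $G$ be arbitrary. Let $\cD(\varphi)=\{\im\varphi_v\}_v$ be the set of decomposition groups of $\varphi$, and put
\[
W(\varphi)=\sum_{D\in\cD(\varphi)}\im(\wedge^2D\to\wedge^2G).
\]
By a theorem of Tate, the knot group of $K_\varphi/k$ (everywhere local norms modulo global norms) is isomorphic to $\wedge^2G/W(\varphi)$; see \cite[Theorem 6.1, Lemma 6.4]{HNP}. So the Hasse norm principle means that $W(\varphi)=\wedge^2G$. Weak approximation for the norm one torus means that $W(\varphi)=0$ \cite[Lemma 6]{Cor}. Clearly $W(\varphi)$ is generated by elements of the form $g\wedge h$. Every such subgroup occurs, and its frequency has a complete asymptotic expansion.

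\begin{theorem}\label{thm:knot}
Let $\Upsilon\subseteq\wedge^2G$ be a subgroup generated by elements of the form $g\wedge h$, and put
\[
b(\Upsilon)=\frac{\#\{(g,h)\in G^2:\ \ord g=Q,\ g\wedge h\in\Upsilon\}}{|G|\,[k_Q:k]}.
\]
There are constants $c_0>0$ and $c_1,c_2,\dots$ such that, for every $l\ge1$, the number of $G$-extensions of $k$ with $\Delta(\varphi)\le B$ and $W(\varphi)=\Upsilon$ is
\[
B^{1/\alpha(G)}(\log B)^{b(\Upsilon)-1}\Bigl(\sum_{j=0}^{l-1}c_j(\log B)^{-j/|G|}+O_l\bigl((\log B)^{-l/|G|}\bigr)\Bigr).
\]
\end{theorem}

The case $\Upsilon=0$ is the sharp form of (2). Its main term for $k=\QQ$ is the theorem of \cite{KR1}.

We can also prescribe $\cD(\varphi)$ itself and change the ordering. Let $I_v$ be the inertia group and $q_v$ the size of the residue field at a finite place $v$. As in Wood \cite{Woo}, but without any fairness assumption, a \emph{counting function} is a product $\Phi(\varphi)=\prod_v\Phi_v(\varphi_v)$ of real numbers $\Phi_v(\varphi_v)\geq1$ such that
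\[
\Phi_v(\varphi_v)=q_v^{w(\varphi_v(I_v))}\quad\text{for almost all }v.
\]
Here $w$ is a function on the cyclic subgroups of $G$, zero on the trivial group and positive otherwise. The discriminant has $w(I)=|G|(1-1/|I|)$, and the conductor has $w(I)=1$ for $I\neq0$.

\begin{theorem}\label{thm:dec}
Let $\Phi$ be a counting function, and let $\cD$ be the set of decomposition groups of some $G$-extension of $k$. There are $a,b,c,\delta>0$ such that
\[
\#\{\varphi:\ \Phi(\varphi)\le B,\ \cD(\varphi)=\cD\}=cB^{1/a}(\log B)^{b-1}\bigl(1+O((\log B)^{-\delta})\bigr).
\]
For $\Phi=\Delta$ we have $a=\alpha(G)$ and
\[
b=\frac{\#\{(g,h)\in G^2:\ \ord g=Q,\ \langle g,h\rangle\in\cD\}}{|G|\,[k_Q:k]}.
\]
The hypothesis on $\cD$ holds whenever $\cD$ contains all cyclic subgroups and each of its members can be generated by two elements.
\end{theorem}

Thus every property that depends only on the decomposition groups, and that holds at least once, is counted by an asymptotic formula in every ordering. Besides the two properties above, this covers the Tate--Shafarevich group and the defect of weak approximation of the torus attached to $\varphi$ and any fixed $G$-lattice (see \cite{San}).

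All three theorems come from one counting result, in which the Frobenius at each ramified prime is restricted arbitrarily in terms of the inertia group. Call a system $\Lambda$ of subsets $\Lambda_v\subseteq\Hom(\Gamma_{k_v},G)$ \emph{uniform} if for each non-trivial cyclic $I\subseteq G$ there is a union $A_I$ of cosets of $I$, possibly empty, with the following property. For almost all $v$, the set $\Lambda_v$ consists of the unramified $\varphi_v$ together with the ramified $\varphi_v$ such that
\[
\varphi_v(\Frob_vI_v)\subseteq A_I,\qquad I=\varphi_v(I_v).
\]
We write $A_g=A_{\langle g\rangle}$, $w(g)=w(\langle g\rangle)$ and $k_g=k_{\ord g}$. The \emph{profile} of $\varphi$ is the tuple of subgroups $G_m=\varphi(\Gamma_{k_m})$, $m\mid n$. It is \emph{generic} if $G_n=G$, in which case all $G_m$ equal $G$.

\begin{theorem}\label{thm:count}
Let $\Phi$ be a counting function and $\Lambda$ a uniform system. Let $\cF$ be the set of $G$-extensions of $k$ with a given profile $(G_m)$ and with $\varphi_v\in\Lambda_v$ for all $v$. Assume that $\cF\ne\emptyset$. For $0\ne g\in G_n$ of order $m$, put $p_g=|A_g\cap G_m|/|G_m|$. If all $p_g$ vanish, then $\cF$ is finite. Otherwise let
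\[
a=\min\{w(g):p_g>0\},\qquad b=\sum_{\substack{g\in G_n\\ w(g)=a}}\frac{p_g}{[k_g:k]}.
\]
Then there are $c>0$, a finite set $E_0\subset\CC$, and numbers $c_\xi$ indexed by $E=E_0-\ZZ_{\ge0}$, such that for every $R\ge0$ the number of $\varphi\in\cF$ with $\Phi(\varphi)\le B$ is
\[
B^{1/a}\Bigl(c(\log B)^{b-1}+\sum_{\substack{\xi\in E\\-R<\re\xi<b-1}}c_\xi(\log B)^\xi+O_R\bigl((\log B)^{-R}\bigr)\Bigr).
\]
The constant $c$ is given by \eqref{eq:constant}. If each $A_g$ is a subgroup or empty, then we may take $E\subset|G|^{-1}\ZZ$.
\end{theorem}

The implied constants are ineffective because of possible Siegel zeros. The profile cannot be ignored: Example \ref{ex:thin} gives a group for which, ordered by conductor, almost all failures of the Hasse norm principle over $\QQ$ contain one fixed cubic field. Cyclotomic subfields have a similar effect on Malle's conjecture for non-abelian groups \cite{Klu,KP}.

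If each $A_g$ is $G$ or $\emptyset$, then only inertia is restricted, and asymptotic formulae were obtained by Tavernier \cite{Tav} using the harmonic analysis of \cite{HNP,HNP2}. Like \cite{Rom,KR1}, we instead expand the Frobenius conditions in characters, and we use the method of linked and unlinked indices of Heath-Brown \cite{HB} and Fouvry--Kl\"uners \cite{FK}. The idea of first fixing the ramification of non-minimal weight is taken from \cite{KR1,KR2}. The main step is to show that unlinked sets come from alternating forms on subgroups of $G$, and that Hilbert reciprocity turns the corresponding sums into sums of multiplicative functions. The main terms are indexed by a finite group, which plays the role of the Brauer groups in \cite{LRS,LS,Tav}. For families of conics, character sums are compared with Brauer classes in \cite{CKR}.

\subsection{Proof of Theorems \ref{thm:knot} and \ref{thm:dec}}
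We need a classical construction in the style of Scholz.

\begin{lemma}\label{lem:scholz}
Let $\varphi\in\Hom(\Gamma_k,G)$ be unramified outside a finite set $T$, and let $Y\subseteq G$. There is $\varphi'\in\Hom(\Gamma_k,G)$ with $\varphi'\equiv\varphi\bmod\langle Y\rangle$, with $\varphi'_v=\varphi_v$ for $v\in T$, and with $Y\subseteq\varphi'(\Gamma_{k_n})$, such that at each ramified place outside $T$ the inertia and decomposition groups both equal $\langle g\rangle$ for some $g\in Y$.
\end{lemma}

\begin{proof}
Enlarge $T$ so that it contains the places dividing $n\infty$ and the ring of $T$-integers $\OO_T$ is a PID. Let $g\in Y$. Choose $v\notin T$ that splits completely in $K_\varphi$ and in $k_n(\sqrt[n]{\OO_T^*})$. There is a surjection $\OO_v^*\to\langle g\rangle$, and it kills $\OO_T^*$. By class field theory it extends to a character $\theta:\Gamma_k\to\langle g\rangle$ that is trivial at $T$ and unramified outside $v$. Replace $(\varphi,T)$ by $(\varphi+\theta,T\cup\{v\})$ and repeat for the other elements of $Y$. Since $I_v\subseteq\Gamma_{k_n}$, the result has the stated properties.
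\end{proof}

Suppose for a moment that $\Phi=\Delta$. The elements of least weight are those of order $Q$. Every profile has $G_Q=G$, because $[k_Q:k]$ is prime to $|G|$. Hence, if $A_g\neq\emptyset$ for some $g$ of order $Q$, then the pair $(1/a,b)$ is lexicographically largest for the generic profile, where
\begin{equation}\label{eq:disc}
a=\alpha(G),\qquad b=\frac1{|G|\,[k_Q:k]}\sum_{\ord g=Q}|A_g|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
By Chebotarev's theorem, $\cD(\varphi)$ always contains every cyclic subgroup. For any set $\cD'$ of subgroups containing the cyclic ones, the conditions $\im\varphi_v\in\cD'$ form a uniform system $\Lambda(\cD')$, with $A_g=\{h:\langle g,h\rangle\in\cD'\}\ni0$. For a fixed profile, $a$ is independent of $\cD'$ and $b$ is non-decreasing in $\cD'$.

Let $\varphi^*$ be a $G$-extension with $\cD(\varphi^*)=\cD$, and count only extensions with the profile of $\varphi^*$. If $G_n=0$ there are finitely many, so suppose that $G_n\ne0$. By inclusion--exclusion, the count with $\cD(\varphi)=\cD$ is an integral combination of the counts for $\Lambda(\cD')$ with $\cD'\subseteq\cD$. It therefore has an expansion as in Theorem \ref{thm:count}, with the exponents $a,b$ of $\Lambda(\cD)$, except that $c$ might vanish. Now shrink $\Lambda_v(\cD)$ to $\{\varphi_v^*\}$ at the places where $\varphi^*$ ramifies. This does not change $a$ or $b$, it forces $\cD(\varphi)=\cD$, and $\varphi^*$ satisfies the new conditions. So $c>0$ by Theorem \ref{thm:count}.

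We sum over the profiles that occur. By Lemma \ref{lem:scholz} with $Y=G$, the generic profile is one of them. Together with \eqref{eq:disc}, this proves the first two assertions.

For the last assertion, take the conductor and the generic profile. By Lemma \ref{lem:scholz} with $\varphi=0$, some extension with this profile satisfies $\Lambda(\cD)$. Every member of $\cD$ has the form $\langle g,h\rangle$, so $b$ is strictly smaller for each $\cD'\subsetneq\cD$. Hence almost all of the extensions counted have $\cD(\varphi)=\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:knot}]
Theorem \ref{thm:dec} with $\cD=\{\langle g,h\rangle:g\wedge h\in\Upsilon\}$ gives an extension with $W(\varphi^*)=\Upsilon$. For a subgroup $\Upsilon'\subseteq\Upsilon$, the condition $W(\varphi)\subseteq\Upsilon'$ is a uniform system whose sets $A_g=\{h:g\wedge h\in\Upsilon'\}$ are subgroups. Now repeat the previous proof, with M\"obius inversion over $\Upsilon'$ in place of inclusion--exclusion over $\cD'$. The exponent is $b(\Upsilon)$ by \eqref{eq:disc}, and all exponents of $\log B$ lie in $|G|^{-1}\ZZ$.
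\end{proof}

\begin{example}
In \cite{Cor}, statements (1) and (2) are deduced from the following result \cite[Theorem 4]{Cor}. Write $G=M\oplus\langle e_1\rangle\oplus\dots\oplus\langle e_t\rangle$, where $Q\nmid|M|$ and the $e_l\neq0$ have $Q$-power order. Fix $i\ne j$. Let $V\subseteq\langle e_i\rangle$ have order $Q$, and let $L$ be the subgroup of index $Q$ obtained by replacing $e_j$ by $Qe_j$. Require, outside a fixed finite set of places, that the Frobenius coset lie in $L$ whenever inertia contains $V$. Then the extensions satisfying this have density zero.

These conditions are uniform. They hold for an extension of generic profile, by Lemma \ref{lem:scholz} with $\varphi=0$ and $Y=M\cup\{e_1,\dots,e_t\}$. By \eqref{eq:disc}, the proportion in question is asymptotic to a positive multiple of $(\log B)^{-(Q-1)^2/(Q[k_Q:k])}$.
\end{example}

\subsection{Proof of Theorem \ref{thm:HNP}}
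The formula for $b(\Upsilon)$ makes sense for every subgroup $\Upsilon$. It is non-decreasing in $\Upsilon$ and depends only on which elements $g\wedge h$ lie in $\Upsilon$. By Theorem \ref{thm:knot}, the asymptotic formula therefore holds with $\kappa$ equal to the minimum of $\nu(k,G)-b(\Upsilon)$ over the maximal subgroups $\Upsilon$ of $\wedge^2G=\wedge^2(G/QG)$. These are the kernels of the non-zero alternating forms $\omega:G\times G\to\FF_Q$, and
\[
\nu(k,G)-b(\ker\omega)=\frac{1-Q^{-1}}{[k_Q:k]}\cdot\#\{g\in G[Q]:\omega(g,\cdot)\ne0\}.
\]
If $Q^2\nmid n$, then $G[Q]\cong G/QG$, and the radical of $\omega$ has codimension at least $2$. The cardinality is at least $Q^{r+1}-Q^{r-1}$, with equality when $\omega$ has rank $2$.

Suppose that $Q^2\mid n$. As $G/G[Q]$ is cyclic, the radical does not contain $G[Q]$, so the cardinality is at least $Q^{r+1}-Q^r$. Let $x_0,x_1:G\to\FF_Q$ be the coordinates modulo $Q$ on $\ZZ/n\ZZ$ and on the first copy of $\ZZ/Q\ZZ$. Since $x_0$ vanishes on $G[Q]$, equality holds for $\omega=x_0\wedge x_1$. This gives the stated values of $\kappa$.\qed

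\medskip
It remains to prove Theorem \ref{thm:count}.

\section{Preliminaries}

We write $\e(t)=\exp(2\pi it)$ and $\dual J=\Hom(J,\QQ/\ZZ)$. Fix a finite set $S$ of places of $k$, containing those dividing $n\infty$, such that the ring of $S$-integers of $k_m$ is a PID for every $m\mid n$, and such that $\Phi_v$ and $\Lambda_v$ have their standard shape for $v\notin S$. The letter $T$ denotes a finite set of places containing $S$, and $q(T)=\prod_{v\in T\smallsetminus S}q_v$. Implied constants may depend on $k,G,S,\Phi,\Lambda$ and $\epsilon$, but never on $T$.

\subsection{Asymptotic expansions}
Fix $E=E_0-\ZZ_{\ge0}$ with $E_0\subset\CC$ finite. Let $F:(0,\infty)\to\CC$ vanish on $(0,1)$. We say that $F$ has an \emph{expansion of size $K$} if $F(X)\ll K$ for $X\le2$, and there are $c_\xi\ll_\xi K$, for $\xi\in E$, such that
\[
F(X)=X\sum_{\re\xi>-R}c_\xi(\log X)^\xi+O_R\bigl(KX(\log X)^{-R}\bigr)
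\]
for all $R\ge0$ and $X\ge2$. If $F$ varies in a family, the implied constants must be uniform. The expansion \emph{begins with} $c(\log X)^{b-1}$ if $c_{b-1}=c$ and all other $c_\xi$ with $\re\xi\ge b-1$ vanish. We allow $c=0$.

\begin{lemma}\label{lem:sum}
Let $F_i$ have expansions of size $K_i$ beginning with $c_i(\log X)^{b-1}$. Let $D_i\ge1$, and suppose that $K=\sum_iK_iD_i^{\epsilon-1}$ is finite for some $\epsilon>0$. Then $\sum_iF_i(X/D_i)$ has an expansion of size $K$ beginning with $(\sum_ic_i/D_i)(\log X)^{b-1}$.
\end{lemma}

\begin{proof}
It suffices to treat one term. Expanding $(\log X-\log D_i)^\xi$ by the binomial series gives coefficients of size $K_iD_i^{-1}(\log2D_i)^{O_\xi(1)}$. If $X\ge2D_i^2$, the error on truncating is $\ll_R K_iD_i^{-1}(\log2D_i)^{O_R(1)}X(\log X)^{-R}$. If $2\le X<2D_i^2$, then $\log X\ll\log2D_i$ and the same bound is trivial. If $X\le2$, then $F_i(X/D_i)=0$ unless $D_i\le2$.
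\end{proof}

The next lemma removes an auxiliary cut-off.

\begin{lemma}\label{lem:patch}
Fix $C,\delta>0$ and let $K\ge1$. Suppose that
\[
F(X)=F_z(X)+O\bigl(X(\log2X)^Cz^{-\delta}\bigr)\qquad(X\ge1,\ z\ge2).
\]
Suppose also that, for every $\epsilon>0$, the function $F_z$ has an expansion of size $Kz^\epsilon$ beginning with $c(\log X)^{b-1}$, where $c$ is independent of $z$. Then $F$ has an expansion of size $K$ beginning with $c(\log X)^{b-1}$.
\end{lemma}

\begin{proof}
Let $c_\xi(z)$ be the coefficients of $F_z$. Fix $R$, put $L=z^{\delta/(C+R)}$, and choose $\epsilon$ so that $z^\epsilon=L^{1/2}$. For $z\le z'\le2z$, compare $F_z$ and $F_{z'}$ at $\log X=tL$. This gives
\[
\sum_{\re\xi>-R}\bigl(c_\xi(z)-c_\xi(z')\bigr)L^\xi t^\xi\ll_R KL^{1/2-R}\qquad(1\le t\le2).
\]
The finitely many functions $t^\xi$ are linearly independent on $[1,2]$, so
\[
c_\xi(z)-c_\xi(z')\ll_R KL^{1/2-R-\re\xi}.
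\]
If $\re\xi>1-R$, dyadic summation shows that $c_\xi=\lim_{z\to\infty}c_\xi(z)$ exists and that $c_\xi(z)-c_\xi$ obeys the same bound. Taking $z=2$ gives $c_\xi\ll_\xi K$, and also deals with bounded $X$. For large $X$, choose $z$ with $L=\log X$. Then
\[
F(X)=X\sum_{\re\xi>1-R}c_\xi L^\xi+O_R(KXL^{3/2-R}).
\]
As $R$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Ramification types}
We identify characters of $\Gamma_k$ with idele class characters, so that uniformisers correspond to arithmetic Frobenius elements. For $v\notin S$, fix a generator $\pi_v$ of the prime of $\OO_S$ given by $v$. Since $\OO_T$ is a PID, an element of $\Hom(\Gamma_k,G)$ is the same as a collection of homomorphisms $\varphi_v:k_v^*\to G$ for $v\in T$ and $\rho_v:\OO_v^*\to G$ for $v\notin T$, almost all zero, such that
\begin{equation}\label{eq:unit}
\sum_{v\in T}\varphi_v(y)+\sum_{v\notin T}\rho_v(y)=0\qquad\text{for all }y\in\OO_T^*.
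\end{equation}
In particular, a character that is trivial at $T$ and unramified elsewhere is zero.

\begin{lemma}\label{lem:lift}
For $v\notin S$ and $\rho:\OO_v^*\to G$, there is $\theta\in\Hom(\Gamma_k,\im\rho)$, unramified outside $S\cup\{v\}$, with $\theta_v|_{\OO_v^*}=\rho$.
\end{lemma}

\begin{proof}
The image of $\rho$ is cyclic of some order $m\mid q_v-1$, so $v$ splits completely in $k_m$. Let $y\in\OO_S^*$ be an $m$-th power at each place of $S$. The abelian extension $k_m(y^{1/m})/k_m$ is split above $S$ and unramified elsewhere, hence trivial. Thus $\rho(y)=0$. Since $\im\rho$ is an injective $\ZZ/m\ZZ$-module, $-\rho|_{\OO_S^*}$ extends to $\prod_{v'\in S}k_{v'}^*/k_{v'}^{*m}$. Now apply \eqref{eq:unit} with $T=S$.
\end{proof}

Fix a primitive $n$-th root of unity $\zeta\in\bar k$, and put $\zeta_m=\zeta^{n/m}$ for $m\mid n$. Let $\cP_m$ be the set of primes of $k_m$ above places $v\notin S$ that split completely in $k_m$. For $\fp\in\cP_m$ above $v$, define $\log_\fp:\OO_v^*\to\ZZ/m\ZZ$ by
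\[
y^{(q_v-1)/m}\equiv\zeta_m^{\log_\fp y}\bmod\fp.
\]
These maps are compatible with reduction when $m$ is replaced by a divisor. For $y\in k^*$, define the Kummer character $[y]_m:\Gamma_{k_m}\to\ZZ/m\ZZ$ by $\sigma(y^{1/m})=\zeta_m^{[y]_m(\sigma)}y^{1/m}$. We use the same notation over the completion of $k_m$ at $\fp$, which is $k_v$. There, the formula for the tame Hilbert symbol \cite[V.3.4]{Neu} says that
\begin{equation}\label{eq:tame}
[y]_m(y')=\log_\fp\bigl((-1)^{v(y)v(y')}y^{v(y')}y'^{-v(y)}\bigr)\qquad(y,y'\in k_v^*).
\end{equation}
For an additive character $\chi$ of $\Gamma_{k_m}$, we put $\chi(\fp)=\chi(\Frob_\fp)$ and extend additively to ideals.

Let $\Gamma^{\mathrm{cyc}}\subseteq(\ZZ/n\ZZ)^*$ be the image of the cyclotomic character. Fix a set $\cT$ of representatives for its orbits on $G\smallsetminus\{0\}$. The orbit of $g$ has $[k_g:k]$ elements. Write $\cP_g=\cP_{\ord g}$. If $\sigma\zeta=\zeta^j$, then $\log_{\sigma\fp}=j\log_\fp$. It follows that, for $v\notin S$, every non-zero homomorphism $\OO_v^*\to G$ has the form $y\mapsto(\log_\fp y)g$ for a unique $g\in\cT$ and a unique $\fp\in\cP_g$ above $v$. A character of $k_v^*$ with this restriction is said to have \emph{type} $g$ and \emph{ramification} $(g,\fp)$.

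\subsection{Reciprocity}
For a subgroup $J\subseteq G$, there is a natural pairing $\langle\cdot,\cdot\rangle$ between $\Hom(k_v^*,J)$ and $k^*\otimes\dual J$. For $x=\sum_iy_i\otimes\lambda_i$ and $g\in J$ of order $m$, put
\[
v(x)=\sum_iv(y_i)\lambda_i\in\dual J,\qquad x_g=\sum_i\lambda_i(g)[y_i]_m\in\Hom(\Gamma_{k_g},\QQ/\ZZ).
\]
Let $v\notin S$. The character $x_g$ is ramified above $v$ exactly when $v(x)(g)\ne0$. If $v(x)=0$, then $\langle\theta_v,x\rangle$ is $0$ for unramified $\theta_v$, and is $x_g(\fp)$ if $\theta_v$ has ramification $(g,\fp)$.

Let $d$ be the number of $n$-th roots of unity in $k$. Let $\Alt(J)$ be the group of alternating bilinear maps $J\times J\to d^{-1}\ZZ/\ZZ$. For each $J$, fix a decomposition $J=\bigoplus_i(\ZZ/n_i\ZZ)e_i$. For $\beta\in\Alt(J)$ and $g=\sum_ig_ie_i$, put $\tilde\beta(g)=\sum_{i<j}g_ig_j\beta(e_i,e_j)$.

\begin{lemma}\label{lem:rec}
There are maps $\beta_v:\Hom(k_v^*,J)\to\QQ/\ZZ$, depending additively on $\beta\in\Alt(J)$, such that $\sum_v\beta_v(\theta_v)=0$ for all $\theta\in\Hom(\Gamma_k,J)$, and such that for $v\notin S$
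\[
\beta_v(\theta_v)=\begin{cases}0&\text{if $\theta_v$ is unramified,}\\
\beta(g,\theta_v(\pi_v))+\tilde\beta(g)[-1]_d(\fp)&\text{if $\theta_v$ has ramification $(g,\fp)$.}\end{cases}
\]
\end{lemma}

\begin{proof}
Let $\theta_i$ be the coordinates of $\theta_v$. For $i<j$ put $l=\gcd(n_i,n_j,d)$, which kills $\beta(e_i,e_j)$. As $\zeta_l\in k$, we have $\theta_i\bmod l=[y_{ij}]_l$ for a unique $y_{ij}\in k_v^*/k_v^{*l}$. Define
\[
\beta_v(\theta_v)=-\sum_{i<j}\theta_j(y_{ij})\beta(e_i,e_j).
\]
If $\theta$ is global, then so is $y_{ij}$, and the sum over $v$ vanishes by Artin reciprocity.

Let $v\notin S$. If $\theta_v$ is unramified, then $y_{ij}$ is represented by a unit, so $\beta_v(\theta_v)=0$. Suppose that $\theta_v$ has ramification $(g,\fp)$. Work modulo $l$, and let $\log$ be the logarithm attached to $v\in\cP_l$. Since $k_g$ contains $\zeta_l$, compatibility of the logarithms shows that $\theta_i=g_i\log$ and $\theta_j=g_j\log$ on $\OO_v^*$. By \eqref{eq:tame}, we may take $y_{ij}=\pi_v^{-g_i}y$, where $y$ is a unit with $\log y=\theta_i(\pi_v)+g_i\log(-1)$. As $2\log(-1)=0$, we obtain
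\[
-\theta_j(y_{ij})=g_i\theta_j(\pi_v)-g_j\theta_i(\pi_v)+g_ig_j\log(-1).
\]
Multiply by $\beta(e_i,e_j)$ and sum over $i<j$.
\end{proof}

For $\gamma=(\beta,x)\in\Alt(J)\times(k^*\otimes\dual J)$, put $\gamma_v(\theta_v)=\beta_v(\theta_v)+\langle\theta_v,x\rangle$. Then
\begin{equation}\label{eq:rec}
\sum_v\gamma_v(\theta_v)=0\qquad\text{for all }\theta\in\Hom(\Gamma_k,J).
\end{equation}
Suppose that we are also given $\varphi_1\in\Hom(\Gamma_k,G)$, $g\in\cT\cap J$, and $\lambda\in\dual G$ with $\lambda|_J=\beta(g,\cdot)$. Define a character of $\Gamma_{k_g}$ by
\begin{equation}\label{eq:chi}
\chi^\gamma_{g,\lambda}=\lambda\circ\varphi_1-x_g-\tilde\beta(g)[-1]_d.
\end{equation}
Let $v\notin S$ be unramified in $\varphi_1$, with $v(x)=0$. For each $\theta_v\in\Hom(k_v^*,J)$ with ramification $(g,\fp)$, Lemma \ref{lem:rec} gives
\begin{equation}\label{eq:key}
\lambda\bigl((\varphi_{1,v}+\theta_v)(\pi_v)\bigr)=\gamma_v(\theta_v)+\chi^\gamma_{g,\lambda}(\fp).
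\end{equation}

\subsection{Character sums}
We need one linear and one bilinear estimate.

\begin{lemma}\label{lem:LSD}
Let $i$ run over a set of bounded size. Let $g_i\in\cT$, let $|c_i|\le1$, and let $\chi_i:\Gamma_{k_{g_i}}\to n^{-1}\ZZ/\ZZ$ be characters unramified outside $T$. Let $f$ be the multiplicative function, supported on squarefree ideals of $k$ prime to $T$, with
\[
f(v)=\sum_ic_i\sum_{\fp\in\cP_{g_i},\ \fp\mid v}\e(\chi_i(\fp)).
\]
Put $r=\sum_{i:\chi_i=0}c_i$. For every $\epsilon>0$, the sum $\sum_{\Nm\fm\le X}f(\fm)$ has an expansion of size $q(T)^\epsilon$ with exponents in $r-1-\ZZ_{\ge0}$. The coefficient of $(\log X)^{r-1}$ is
\[
\frac1{\Gamma(r)}\lim_{s\to1^+}(s-1)^r\prod_{v\notin T}(1+f(v)q_v^{-s}),
\]
and the limit is positive if $f\ge0$.
\end{lemma}

\begin{proof}
We use the Landau--Selberg--Delange theorem in the following form \cite[Theorem 13.2]{Kou}. Let $F$ be a multiplicative function on the integers, bounded by the $C$-fold divisor function. Suppose that, for every $A$,
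\begin{equation}\label{eq:SW}
\sum_{p\le X}F(p)\log p=rX+O_A\bigl(X(\log X)^{-A}\bigr)\qquad(X\ge X_0),
\end{equation}
where $\log X_0\geq1$. Then, for each $l\ge1$ and $\log X\ge(\log X_0)^2$,
\[
\sum_{j\le X}F(j)=X\sum_{j=0}^{l-1}\frac{a_j(\log X)^{r-1-j}}{\Gamma(r-j)}+O\Bigl(\frac{X(\log X_0)^{2C+l-1}}{(\log X)^{l+1-\re r}}\Bigr).
\]
Here $a_j\ll(\log X_0)^{2C+j}$ and $a_0=\lim_{s\to1^+}(s-1)^r\sum_j F(j)j^{-s}$. The implied constants depend only on $C$, $l$ and those in \eqref{eq:SW}.

Take $F(j)=\sum_{\Nm\fm=j}f(\fm)$. The conductors of the $\chi_i$ have norm $\ll q(T)^n$. For any fixed $\epsilon'>0$, the Siegel--Walfisz theorem for Hecke characters \cite{Gol} therefore gives \eqref{eq:SW} with $\log X_0=q(T)^{\epsilon'}$. Taking $\epsilon'$ small in terms of $\epsilon$ and $l$ gives the required estimate for $\log X\ge q(T)^{2\epsilon'}$. For smaller $X$ it follows from the trivial bound $X(\log2X)^C$. Finally, the Euler product is $\prod_iL(s,\e\circ\chi_i)^{c_i}$ times a product converging absolutely at $s=1$. Positivity follows, since non-principal Hecke $L$-functions do not vanish at $1$.
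\end{proof}

An \emph{index} is a pair $(g,\lambda)\in\cT\times\dual G$ with $\lambda(g)=0$. Two indices $(g,\lambda)$ and $(g',\lambda')$ are \emph{unlinked} if
\begin{equation}\label{eq:unlinked}
\lambda(g')+\lambda'(g)=0\quad\text{and}\quad d\lambda(g')=0,
\end{equation}
and \emph{linked} otherwise. The relation is symmetric, and no index is linked to itself.

Let $\cI_g$ be the set of products $\fa$ of primes of $\cP_g$ lying above distinct places of $k$, including the empty product. Let $\supp\fa$ be the set of these places, and put
\[
\pi(\fa)=\prod_{v\in\supp\fa}\pi_v,\qquad\rho_\fa(y)=\sum_{\fp\mid\fa}(\log_\fp y)g.
\]
Given indices $(g,\lambda)$, $(g',\lambda')$ and ideals $\fa\in\cI_g$, $\fa'\in\cI_{g'}$, put
\[
[\fa,\fa']=\e\bigl(-\lambda(\rho_{\fa'}(\pi(\fa)))-\lambda'(\rho_\fa(\pi(\fa')))\bigr)
\]
if the supports are disjoint, and $[\fa,\fa']=0$ otherwise. The method of the next proof goes back to Heilbronn \cite{Hei}.

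\begin{lemma}\label{lem:bilinear}
There are $C,\delta>0$ such that, for linked indices, any coefficients $a_\fa,a'_{\fa'}$ of modulus at most $1$, and $X\ge1$, $z\ge2$, we have
\[
\sum_{\substack{\Nm\fa,\,\Nm\fa'>z\\\Nm\fa\,\Nm\fa'\le X}}a_\fa a'_{\fa'}[\fa,\fa']\ll X(\log2X)^Cz^{-\delta}.
\]
\end{lemma}

\begin{proof}
Split into dyadic ranges and remove the condition $\Nm\fa\,\Nm\fa'\le X$ by Perron's formula. By symmetry, it then suffices to show that a sum $\Sigma$ of the same shape over $\Nm\fa\le M$ and $\Nm\fa'\le M'$, with $M\le M'$, is $\ll M^{1-\delta}M'(\log2M')^{O(1)}$. We may also fix the class of $\pi(\fa')$ in the finite group $\prod_{v\in S}k_v^*/k_v^{*n}$.

By Lemma \ref{lem:lift}, there is $\theta_\fa:\Gamma_k\to\langle g\rangle$ with ramification $(g,\fp)$ for each $\fp\mid\fa$, and unramified at the other places outside $S$. Artin reciprocity for $\pi(\fa')$ gives
\[
-\rho_\fa(\pi(\fa'))=\theta_\fa(\fa')+\sum_{v\in S}\theta_{\fa,v}(\pi(\fa')).
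\]
The last sum depends only on $\fa$. After changing $a_\fa$, we may therefore replace $[\fa,\fa']$ by $\psi_\fa(\fa')$, where $\psi_\fa$ is the Hecke character of $k_{g'}$ given by
\[
\psi_\fa=\e\circ\bigl(\lambda'\circ\theta_\fa-\lambda(g')[\pi(\fa)]_{\ord g'}\bigr),
\]
extended by zero at the primes above $S\cup\supp\fa$. Its modulus has norm $\ll M^n$.

We claim that $\psi_\fa$ is ramified at some prime above each $v\in\supp\fa$. Let $\fp\mid\fa$ lie above $v$. Choose a place of $\bar k$ above $v$, lying above $\fp_1\in\cP_g$, say. Then $\log_\fp=j\log_{\fp_1}$ with $j\in\Gamma^{\mathrm{cyc}}$, and every $j$ arises for some choice. Take $\sigma$ in the inertia group of this place with $[\pi_v]_n(\sigma)=1$. By \eqref{eq:tame}, $\sigma$ corresponds to a unit $y$ with $\log_{\fp_1}y=-1$. Hence $\theta_\fa(\sigma)=-jg$ and
\[
\psi_\fa(\sigma)=\e(-j\lambda'(g)-\lambda(g')).
\]
If this were $1$ for all $j$, then $\lambda(g')=-\lambda'(g)$ would be fixed by $\Gamma^{\mathrm{cyc}}$, and so killed by $d$. The indices would then be unlinked. This proves the claim.

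Thus $\psi_{\fa_1}\overline{\psi_{\fa_2}}$ is non-principal unless $\supp\fa_1=\supp\fa_2$. By the divisor bound, there are $\ll M^{3/2}$ pairs with equal supports. For the other pairs, the convexity bound for Hecke $L$-functions and Perron's formula give
\[
\sum_{\Nm\fc\le Z}\psi_{\fa_1}(\fc)\overline{\psi_{\fa_2}(\fc)}\ll M^{C_0}Z^{1-\delta_0},
\]
with fixed $C_0,\delta_0>0$, where $\fc$ runs over all integral ideals of $k_{g'}$. Fix an integer $l\ge(C_0+1)/\delta_0$. By H\"older's inequality and multiplicativity,
\[
|\Sigma|^l\ll M^{l-1}\sum_{\Nm\fc\le M'^l}\tau_l(\fc)\Bigl|\sum_{\Nm\fa\le M}\varepsilon_\fa\psi_\fa(\fc)\Bigr|
\]
for some $|\varepsilon_\fa|=1$, where $\tau_l$ is the $l$-fold divisor function. The Cauchy--Schwarz inequality now gives
\begin{align*}
|\Sigma|^{2l}&\ll M^{2l-2}M'^l(\log2M')^{O(1)}\bigl(M^{3/2}M'^l+M^{2+C_0}M'^{l(1-\delta_0)}\bigr)\\
&\ll(MM')^{2l}M^{-1/2}(\log2M')^{O(1)}.\qedhere
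\end{align*}
\end{proof}

\section{Proof of Theorem \ref{thm:count}}

\subsection{The basic count}
We first count twists of a fixed character. Let $Y\subseteq\cT$ be non-empty and put $H=\langle Y\rangle$. Let $\varphi_0\in\Hom(\Gamma_k,G)$ be unramified outside $T$, and let $\eta_v\in\Hom(k_v^*,H)$ for $v\in T$. Until \S\ref{sec:sum}, we use the notation
\[
G(g)=H+\varphi_0(\Gamma_{k_g}),\qquad p_g=\frac{|A_g\cap G(g)|}{|G(g)|},\qquad b=\sum_{g\in Y}p_g,
\]
and we assume that $p_g>0$ for all $g\in Y$.

For $v\notin T$, call $\theta_v\in\Hom(k_v^*,H)$ \emph{admissible} if it is ramified of some type $g\in Y$ and $(\varphi_{0,v}+\theta_v)(\pi_v)\in A_g$. This element then lies in $A_g\cap G(g)$, because $v$ splits completely in $k_g$. Let $f_0(v)$ be the number of admissible $\theta_v$, divided by $|H|$. Let $N(X)$ be the number of $\theta\in\Hom(\Gamma_k,H)$ such that:
\begin{enumerate}
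\item[(a)] $\theta_v=\eta_v$ for $v\in T$;
\item[(b)] $\theta_v$ is unramified or admissible for $v\notin T$;
\item[(c)] every $g\in Y$ is the type of $\theta_v$ for some $v\notin T$;
\item[(d)] the product of $q_v$ over the ramified places $v\notin T$ is at most $X$.
\end{enumerate}
By (c), the inertia groups of $\varphi=\varphi_0+\theta$ outside $T$ generate $H$. Hence
\begin{equation}\label{eq:profile}
\varphi(\Gamma_{k_m})=H+\varphi_0(\Gamma_{k_m})\qquad(m\mid n).
\end{equation}
This takes the place of the M\"obius inversion over subgroups in \cite{Cor}.

Let $\cB(\varphi_0)$ be the group of those $\gamma\in\Alt(H)\times(k^*\otimes\dual H)$ such that, for almost all $v$, the map $\gamma_v$ vanishes on all admissible $\theta_v$. It does not depend on $T$. In the next lemma we use \eqref{eq:chi} with $J=H$ and $\varphi_1=\varphi_0$.

\begin{lemma}\label{lem:B}
We have $\gamma=(\beta,x)\in\cB(\varphi_0)$ if and only if for each $g\in Y$ there is $\lambda_g\in\dual G$ with
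\begin{equation}\label{eq:B}
\lambda_g|_H=\beta(g,\cdot),\qquad\chi^\gamma_{g,\lambda_g}=0,\qquad\lambda_g(A_g\cap G(g))=\{0\}.
\end{equation}
In this case $x\in\OO_T^*\otimes\dual H$, and $\gamma_v(\theta_v)=0$ whenever $v\notin T$ and $\theta_v$ is unramified or admissible. In particular, $\cB(\varphi_0)$ is finite.
\end{lemma}

\begin{proof}
Assume \eqref{eq:B}. Then $x_g$ is unramified outside $T$ for all $g\in Y$. As $Y$ generates $H$, we get $v(x)=0$ for $v\notin T$, that is, $x\in\OO_T^*\otimes\dual H$. The vanishing of $\gamma_v$ follows from Lemma \ref{lem:rec} and \eqref{eq:key}.

Conversely, let $\gamma\in\cB(\varphi_0)$ and $g\in Y$. Extend $\beta(g,\cdot)$ to some $\lambda\in\dual G$, and write $\chi=\chi^\gamma_{g,\lambda}$. By \eqref{eq:key} and Chebotarev's theorem,
\begin{equation}\label{eq:cheb}
\chi(\sigma)=\lambda(h)\quad\text{whenever }\sigma\in\Gamma_{k_g},\ h\in A_g,\ h\equiv\varphi_0(\sigma)\bmod H.
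\end{equation}
Such a pair $(\sigma,h)$ exists, since $p_g>0$. If $\sigma'\in\Gamma_{k_g}$ and $\varphi_0(\sigma')\in H$, then $(\sigma\sigma',h)$ is another one, so $\chi(\sigma')=0$. Hence $\chi=\lambda'\circ\varphi_0$ for some $\lambda'\in\dual{(G/H)}$. The character $\lambda_g=\lambda-\lambda'$ satisfies the first two conditions in \eqref{eq:B}. The third is \eqref{eq:cheb} applied to $\lambda_g$.
\end{proof}

For an index $u=(g,\lambda)$, put $c(u)=|G|^{-1}\sum_{h\in A_g}\e(-\lambda(h))$. Since $A_g$ is a union of cosets of $\langle g\rangle$, its indicator function is
\begin{equation}\label{eq:fourier}
h\mapsto\sum_{\lambda:\ \lambda(g)=0}c(g,\lambda)\e(\lambda(h)).
\end{equation}
Let $E_0$ consist of the numbers $-1+\sum_{u\in U}c(u)$, where $U$ runs over all sets of indices. If each $A_g$ is a subgroup or empty, then $E_0\subset|G|^{-1}\ZZ$.

\begin{proposition}\label{prop:main}
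For every $\epsilon>0$, the function $N$ has an expansion of size $q(T)^\epsilon$, uniformly in $T$, $\varphi_0$ and $\eta$. It begins with $c_N(\log X)^{b-1}$, where
\[
c_N=\frac{\mathfrak S_T}{\Gamma(b)\,|H[d]|\,|H|^{|T|-1}}\sum_{\gamma\in\cB(\varphi_0)}\e\Bigl(\sum_{v\in T}\gamma_v(\eta_v)\Bigr)
\]
and $\mathfrak S_T=\lim_{s\to1^+}(s-1)^b\prod_{v\notin T}(1+f_0(v)q_v^{-s})>0$.
\end{proposition}

The proof takes up the next three subsections.

\subsection{Linked indices}
Let $\cU$ be the set of indices $(g,\lambda)$ with $g\in Y$. Insert \eqref{eq:fourier} at each ramified place $v\notin T$, which thereby receives an index $(g_v,\lambda_v)\in\cU$. Let $\fa_u\in\cI_g$ be the product of the primes $\fp$ describing the ramification at the places with index $u=(g,\lambda)$. We obtain
\begin{equation}\label{eq:tuples}
N(X)=\sum_{(\fa_u)}\ \prod_{u\in\cU}c(u)^{|\supp\fa_u|}\cdot\e\Bigl(\sum_v\lambda_v(\varphi_v(\pi_v))\Bigr),
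\end{equation}
where $v$ runs over the union of the supports. The tuples in \eqref{eq:tuples} have supports disjoint from each other and from $T$, and they satisfy $\prod_u\Nm\fa_u\le X$, condition (c), and the unit condition \eqref{eq:unit} with $\varphi_v=\varphi_{0,v}+\eta_v$ for $v\in T$. The character determined by the tuple is denoted by $\varphi=\varphi_0+\theta$.

Let $u=(g,\lambda)$. Since $\lambda(g)=0$, Artin reciprocity for $\pi(\fa_u)$ gives
\[
\sum_{v\in\supp\fa_u}\lambda(\varphi_v(\pi_v))=-\sum_{v\in T}\lambda(\varphi_v(\pi(\fa_u)))-\sum_{u'\ne u}\lambda(\rho_{\fa_{u'}}(\pi(\fa_u))).
\]
So the summand in \eqref{eq:tuples} is the product of the symbols $[\fa_u,\fa_{u'}]$ over unordered pairs of distinct indices, times factors of modulus at most $1$ that depend on one variable each. By orthogonality, the indicator function of the unit condition is an average over $\OO_T^*\otimes\dual G$ of products of such one-variable factors.

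Let $z\ge2$, and call $u$ \emph{large} if $\Nm\fa_u>z$. Consider the tuples with a given set of large indices, and suppose that this set contains a linked pair $u,u'$. Fix the other variables; condition (c) is then independent of $\fa_u$ and $\fa_{u'}$. Apply Lemma \ref{lem:bilinear} and sum trivially over the other variables. This shows that such tuples contribute $O(X(\log2X)^Cz^{-\delta})$, with a larger $C$, uniformly in $T,\varphi_0,\eta$.

For a subgroup $J\subseteq H$ and $\beta\in\Alt(J)$, put
\[
U(J,\beta)=\{(g,\lambda)\in\cU:\ g\in J,\ \lambda|_J=\beta(g,\cdot)\}.
\]

\begin{lemma}
Every set of pairwise unlinked indices in $\cU$ lies in some $U(J,\beta)$.
\end{lemma}

\begin{proof}
Let the indices be $(g_i,\lambda_i)$, and let $J$ be generated by the $g_i$. For $h\in J$, put $\beta(\sum_im_ig_i,h)=\sum_im_i\lambda_i(h)$. This is well defined: if $\sum_im_ig_i=0$, then $\sum_im_i\lambda_i(g_j)=-\lambda_j(\sum_im_ig_i)=0$ for all $j$. By \eqref{eq:unlinked} and $\lambda_i(g_i)=0$, the form $\beta$ is alternating and killed by $d$.
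\end{proof}

Let $\cC$ run over the non-empty sets of pairs $(J,\beta)$, and put $U_\cC=\bigcap_{(J,\beta)\in\cC}U(J,\beta)$. Let $N_{\cC,z}(X)$ be the part of \eqref{eq:tuples} in which $\Nm\fa_u\le z$ for all $u\notin U_\cC$. By the lemma and inclusion--exclusion,
\begin{equation}\label{eq:IE}
N(X)=\sum_\cC(-1)^{|\cC|-1}N_{\cC,z}(X)+O\bigl(X(\log2X)^Cz^{-\delta}\bigr).
\end{equation}

\subsection{Unlinked indices}
Fix $\cC$, write $U=U_\cC$, and choose one pair $(J,\beta)\in\cC$. Fix also the variables $\fa_u$ with $u\notin U$. Let $T'$ be the union of their supports and $D$ the product of their norms, so that $q(T\cup T')=q(T)D$. We shall express the sum over the remaining variables in terms of multiplicative functions.

First we choose $\varphi_1\in\Hom(\Gamma_k,G)$. If $J=H$, take $\varphi_1=\varphi_0$. If $J\ne H$, we may assume that the fixed variables extend to a tuple occurring in \eqref{eq:tuples} for some $X$, since otherwise they contribute nothing. Let $\varphi^*$ be the character of such a tuple. Use Lemma \ref{lem:lift} to remove its ramification at each $v\notin T$ where the type lies in $J$, and call the result $\varphi_1$. Then $\varphi_1\equiv\varphi^*\bmod J$. In both cases $\varphi_1$ is unramified outside $T\cup T'$, and
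\begin{equation}\label{eq:span}
J+\varphi_1(\Gamma_{k_g})=G(g)\qquad(g\in Y).
\end{equation}
For $J\neq H$, this follows from \eqref{eq:profile} applied to $\varphi^*$.

Let $\varphi$ belong to any tuple extending the fixed variables, and put $\vartheta=\varphi-\varphi_1$. Modulo $J$, this character is trivial at $T$ and unramified elsewhere. So $\vartheta$ takes values in $J$. Its components at $v\in T$ are independent of the tuple, as are its restrictions to $\OO_v^*$ for $v\in T'$. At $v\in T'$, it has type $g_v$ if $g_v\in J$ and is unramified otherwise. Accordingly, put $g_v'=g_v$ or $g'_v=0$. Outside $T\cup T'$, the ramification of $\vartheta$ is described by $(\fa_u)_{u\in U}$.

Let $\cK$ be the set of $x\in k^*\otimes\dual J$ with
\begin{equation}\label{eq:K}
v(x)=\lambda_v|_J-\beta(g'_v,\cdot)\quad(v\in T'),\qquad v(x)=0\quad(v\notin T\cup T').
\end{equation}
It is a coset of the finite group $\OO_T^*\otimes\dual J$. For $x\in\cK$ and $\gamma=(\beta,x)$, put
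\[
\Theta(x)=\sum_{v\in T'}\bigl(\lambda_v(\varphi_v(\pi_v))-\gamma_v(\vartheta_v)\bigr)-\sum_{v\in T}\gamma_v(\vartheta_v).
\]
By \eqref{eq:K} and Lemma \ref{lem:rec}, the terms involving $\vartheta_v(\pi_v)$ cancel for each $v\in T'$. Thus $\Theta(x)$ is determined by the fixed local data. Combining \eqref{eq:key} with \eqref{eq:rec}, we obtain
\begin{equation}\label{eq:linear}
\sum_v\lambda_v(\varphi_v(\pi_v))=\Theta(x)+\sum_{u\in U}\chi^\gamma_u(\fa_u).
\end{equation}

The right-hand side makes sense whether or not the tuple satisfies the unit condition. Replacing $x$ by $x+y$, with $y\in\OO_T^*\otimes\dual J$, changes it by
\[
-\sum_{v\in T\cup T'}\langle\vartheta_v,y\rangle-\sum_{u\in U}\langle\rho_{\fa_u},y\rangle.
\]
This vanishes for all $y$ exactly when the local data for $\vartheta$ satisfy \eqref{eq:unit}. As $\varphi_1$ is global, that is equivalent to the unit condition for $\varphi$. Hence averaging over $x\in\cK$ detects the unit condition, and the contribution of the fixed variables to $N_{\cC,z}(X)$ is
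\begin{equation}\label{eq:inner}
\prod_{u\notin U}c(u)^{|\supp\fa_u|}\cdot\frac1{|\cK|}\sum_{x\in\cK}\e(\Theta(x))\sum_{(\fa_u)_{u\in U}}\ \prod_{u\in U}c(u)^{|\supp\fa_u|}\e(\chi_u^\gamma(\fa_u)).
\end{equation}
In the innermost sum, the supports are disjoint and avoid $T\cup T'$, the product of the norms is at most $X/D$, and (c) holds.

We remove (c) by inclusion--exclusion. Let $Z$ run over the sets of types in $Y$ that do not occur at $T'$. The innermost sum becomes $\sum_Z(-1)^{|Z|}\sum_{\Nm\fm\le X/D}f(\fm)$, where $f$ is supported on squarefree ideals prime to $T\cup T'$, is multiplicative, and satisfies
\begin{equation}\label{eq:f}
f(v)=\sum_{\substack{(g,\lambda)\in U\\g\notin Z}}c(g,\lambda)\sum_{\fp\in\cP_g,\ \fp\mid v}\e(\chi_{g,\lambda}^\gamma(\fp)).
\end{equation}
Lemma \ref{lem:LSD} applies to $f$, with size $(q(T)D)^\epsilon$ and with
\[
r=\sum_{g\in Y\smallsetminus Z}r_g,\qquad r_g=\sum_{\lambda:\ (g,\lambda)\in U,\ \chi^\gamma_{g,\lambda}=0}c(g,\lambda).
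\]
The sum of $D^{2\epsilon-1}$ over the fixed variables is $\ll z^{2\epsilon|\cU|}$. By Lemma \ref{lem:sum}, it follows that $N_{\cC,z}$ has an expansion of size $(q(T)z)^\epsilon$ for every $\epsilon>0$.

\subsection{The main term}
We now find the terms above for which $\re r\ge b$. Let $J^+\subseteq H$ be the sum of the subgroups occurring in $\cC$. For fixed $g$, the set of $\lambda$ with $(g,\lambda)\in U$ is empty or a coset of $\dual{(G/J^+)}$. Two of its elements give the same character $\chi^\gamma_{g,\lambda}$ exactly when their difference kills $J^++\varphi_1(\Gamma_{k_g})$, and this group is $G(g)$ by \eqref{eq:span}. So the sum defining $r_g$ is either empty or runs over a coset $\lambda_g+\dual{(G/G(g))}$. In the second case, orthogonality gives
\[
r_g=\frac1{|G(g)|}\sum_{h\in A_g\cap G(g)}\e(-\lambda_g(h)).
\]
Therefore $\re r_g\le p_g$. As $p_g>0$, equality holds exactly when $\lambda_g$ exists and vanishes on $A_g\cap G(g)$, and then $r_g=p_g$.

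Suppose that $\re r\ge b$. Then $Z=\emptyset$, equality holds for all $g\in Y$, and $r=b$. Every $(J',\beta')\in\cC$ satisfies $g\in J'$ and $\beta'(g,\cdot)=\lambda_g|_{J'}$ for all $g\in Y$. Hence $\cC=\{(H,\beta)\}$ and $\varphi_1=\varphi_0$. By Lemma \ref{lem:B}, we have $\gamma\in\cB(\varphi_0)$, and $v(x)=0$ for all $v\notin T$. For $v\in T'$, equation \eqref{eq:K} would then give $(g_v,\lambda_v)\in U$, contrary to the definition of $T'$. Thus
\[
T'=\emptyset,\qquad D=1,\qquad\cK=\OO_T^*\otimes\dual H,\qquad\Theta(x)=-\sum_{v\in T}\gamma_v(\eta_v).
\]

Conversely, by Lemma \ref{lem:B}, each $\gamma\in\cB(\varphi_0)$ gives exactly one term with $r=b$. For this term $\lambda$ runs over $\lambda_g+\dual{(G/H)}$ in \eqref{eq:f}, and
\[
\sum_\lambda c(g,\lambda)\e(\chi^\gamma_{g,\lambda}(\fp))=\frac1{|H|}\sum_{\substack{h\in A_g\\h\equiv\varphi_0(\fp)\bmod H}}\e(-\lambda_g(h))=\frac{|A_g\cap(\varphi_0(\fp)+H)|}{|H|}.
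\]
So $f=f_0$. Lemma \ref{lem:LSD} shows that $\mathfrak S_T>0$, and that the coefficient of $(\log X)^{b-1}$ in this term is $\e(\Theta(x))\mathfrak S_T/(\Gamma(b)|\cK|)$. By the unit theorem, $|\cK|=|H[d]|\,|H|^{|T|-1}$. Sum over $\gamma$ and replace $\gamma$ by $-\gamma$. We find that the expansion of the sum over $\cC$ in \eqref{eq:IE} begins with $c_N(\log X)^{b-1}$, for every $z$. Proposition \ref{prop:main} now follows from Lemma \ref{lem:patch}.\qed

\subsection{Summing over the remaining ramification}\label{sec:sum}
We return to the notation of Theorem \ref{thm:count}, and put $p_g=0$ for $g\notin G_n$. Let $\varphi\in\Hom(\Gamma_k,G)$ satisfy $\varphi(\Gamma_{k_m})\subseteq G_m$ for all $m\mid n$. Let $v\notin S$ and $\theta_v\in\Hom(k_v^*,G_n)$. Then
\begin{equation}\label{eq:types}
\varphi_v+\theta_v\in\Lambda_v\text{ has type }g\quad\Longrightarrow\quad p_g>0.
\end{equation}
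Indeed, $g\in G_n$ because $I_v\subseteq\Gamma_{k_n}$, and $(\varphi_v+\theta_v)(\pi_v)\in A_g\cap G_{\ord g}$ because $v$ splits completely in $k_g$. In particular, if all $p_g$ vanish, then the members of $\cF$ are unramified outside $S$, and $\cF$ is finite.

Otherwise put $Y_0=\{g\in\cT:p_g>0,\ w(g)=a\}$ and $H=\langle Y_0\rangle\subseteq G_n$, so that $b=\sum_{g\in Y_0}p_g$. Choose $a'>a$ such that $w(g)\ge a'$ for all other types with $p_g>0$. For $\varphi\in\cF$, let $T(\varphi)$ consist of $S$ and the ramified places whose type is not in $Y_0$. Let $Y(\varphi)\subseteq Y_0$ be the set of types occurring outside $T(\varphi)$. Divide $\cF$ into classes according to $T=T(\varphi)$, the components $(\varphi_v)_{v\in T}$, and $Y=Y(\varphi)$. In a class, $\Phi(\varphi)^{1/a}$ is the product of the $q_v$ over the ramified $v\notin T$, times the constant
\[
D=\prod_{v\in T}\Phi_v(\varphi_v)^{1/a}\ge q(T)^{a'/a}.
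\]

A class with $Y=\emptyset$ has one element, so its counting function has an expansion of size $1$ with zero coefficients. If $Y\ne\emptyset$, remove the ramification outside $T$ from one member by Lemma \ref{lem:lift}, and call the result $\varphi_0$. All members are congruent to $\varphi_0$ modulo $\langle Y\rangle$. By \eqref{eq:profile}, the class is exactly the set of characters $\varphi_0+\theta$ with $\theta$ satisfying (a)--(c) for suitable $\eta$, and the two definitions of $p_g$ agree. The class therefore contributes $N(B^{1/a}/D)$, with $N$ as in Proposition \ref{prop:main}.

There are $\ll|G|^{2|T|}$ classes for each $T$, and for small $\epsilon$ we have
\begin{equation}\label{eq:conv}
\sum_T|G|^{2|T|}q(T)^{\epsilon-(1-\epsilon)a'/a}<\infty.
\end{equation}
Proposition \ref{prop:main} and Lemma \ref{lem:sum}, with $X=B^{1/a}$, now give the expansion in Theorem \ref{thm:count}. Its first coefficient is $c=a^{1-b}\sum c_N/D$, the sum being over the classes with $Y=Y_0$.

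To evaluate this, let $\psi$ run over the homomorphisms $\Gamma_k\to G/H$ that lift to $G$ and satisfy $\psi(\Gamma_{k_m})=G_m/H$ for all $m\mid n$. Let $S_\psi$ consist of $S$ and the places ramified in $\psi$. By Lemma \ref{lem:lift}, we can fix a lift $\varphi_\psi$ unramified outside $S_\psi$. Consider the triples $(\psi,T,\eta)$ with $T\supseteq S_\psi$ and $\eta_v\in\Hom(k_v^*,H)$, such that $\varphi_{\psi,v}+\eta_v$ lies in $\Lambda_v$ for $v\in T$ and is ramified of a type outside $Y_0$ for $v\in T\smallsetminus S$. With $\varphi_0=\varphi_\psi$ and $Y=Y_0$, each triple defines either a class or the empty set, by \eqref{eq:profile}. Every class with $Y=Y_0$ arises exactly once. Since Proposition \ref{prop:main} also holds for the empty sets, where it gives $c_N=0$, we may sum over all triples.

Each $c_N$ is non-negative. Take $\varphi^*\in\cF$, let $\psi$ be its reduction modulo $H$, and put $\theta^*=\varphi^*-\varphi_\psi$, $T=T(\varphi^*)$ and $\eta_v=\theta^*_v$. By \eqref{eq:rec} and Lemma \ref{lem:B}, we have $\sum_{v\in T}\gamma_v(\eta_v)=0$ for all $\gamma\in\cB(\varphi_\psi)$. So $c_N>0$ for this triple, and $c>0$.

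Finally, summing over $T$ and $\eta$ gives
\begin{equation}\label{eq:constant}
c=\frac{|H|}{|H[d]|\,a^{b-1}\Gamma(b)}\sum_\psi\sum_{\gamma\in\cB(\varphi_\psi)}\lim_{s\to1^+}(s-1)^b\prod_v\mathcal E_v(\psi,\gamma;s),
\end{equation}
where the product is over all places of $k$ and
\[
\mathcal E_v(\psi,\gamma;s)=\frac1{|H|}\sum_{\substack{\theta_v\in\Hom(k_v^*,H)\\\varphi_{\psi,v}+\theta_v\in\Lambda_v}}\frac{\e(\gamma_v(\theta_v))}{\Phi_v(\varphi_{\psi,v}+\theta_v)^{s/a}}.
\]
Indeed, for $v\notin S_\psi$ the unramified and admissible $\theta_v$ contribute $1+f_0(v)q_v^{-s}$ to $\mathcal E_v$, by Lemma \ref{lem:B}. Multiplying out the other terms produces the sum over $T$ and $\eta$. The limit may be taken termwise, by \eqref{eq:types}, \eqref{eq:conv} and $f_0\ge0$. This completes the proof of Theorem \ref{thm:count}.\qed

\subsection{Two examples}

\begin{example}
Let $k=\QQ$, $\Phi=\Delta$ and $G=(\ZZ/2\ZZ)^t$ with $t\ge2$. The Hasse norm principle fails exactly when some non-zero alternating form $\omega$ vanishes on all decomposition groups. By the proof of Theorem \ref{thm:HNP}, the largest exponent is $b=5\cdot2^{t-3}-1$, attained by the $(2^t-1)(2^{t-1}-1)/3$ forms of rank $2$. Distinct forms of rank $2$ have distinct radicals, so imposing two of them lowers the exponent.

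Fix such a form. In \eqref{eq:constant} we have $H=G$, and we take $\varphi_\psi=0$. If $(\beta,x)\in\cB(0)$, then $x_g=\tilde\beta(g)[-1]_2$ for all $g$. So $\tilde\beta$ is additive, which forces $\beta=0$ and then $x=0$. At $s=1$, the local factor is $1$ at $\infty$ and $1+b/p$ at odd $p$. At $2$, there are $22\cdot2^{3t-6}$ pairwise orthogonal triples $(\varphi_2(5),\varphi_2(-1),\varphi_2(2))$. Of these, $2^t$, $2^tb$ and $2^{t+1}b$ have $\Phi_2^{1/a}$ equal to $1$, $4$ and $8$ respectively, and the rest have $\Phi_2^{1/a}=16$. Hence the number of $G$-extensions with $\Delta(\varphi)\le B$ that fail the Hasse norm principle is asymptotic to $cB^{2^{1-t}}(\log B)^{b-1}$, with
\[
c=\frac{(2^t-1)(2^{t-1}-1)}{3}\cdot\frac{15+5b+11\cdot2^{2t-5}}{2^{b+4+(t-1)(b-1)}\,\Gamma(b)}\prod_{p>2}\Bigl(1+\frac bp\Bigr)\Bigl(1-\frac1p\Bigr)^b.
\]
For $t=2$, dividing by $|\mathrm{Aut}(G)|=6$ gives $\frac1{3\sqrt{2\pi}}\prod_p(1+\frac3{2p})(1-\frac1p)^{3/2}$, which recovers Rome's count of biquadratic fields \cite{Rom}.
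\end{example}

\begin{example}\label{ex:thin}
Let $k=\QQ$ and $G=\ZZ/27\ZZ\oplus\ZZ/9\ZZ$, and order by conductor. The Hasse norm principle fails exactly when $W(\varphi)\subseteq3\wedge^2G$. For this condition, $A_g=G$ if $g\in3G$, and $A_g=\langle g\rangle+3G$ otherwise. The exponent $b$ is the sum of $p_g$ over the non-trivial cyclic subgroups $\langle g\rangle$ of $G_{27}$.

There are $25$ non-trivial cyclic subgroups in $G$, of which $7$ lie in $3G$. So the generic profile has $b=7+18/3=13$. The maximal subgroup $G[9]$ contains $16$ of them, and the other maximal subgroups contain $10$ each, so $b\le16$ for every profile. The value $16$ is attained when $G_9=G_{27}=G[9]$. This profile occurs with all decomposition groups cyclic: apply Lemma \ref{lem:scholz} with $Y=G[9]$ to $(\chi,0)$, where $\chi$ cuts out the subfield of degree $27$ in $\QQ(\mu_{81})$.

Thus the number of failures of conductor at most $B$ is asymptotic to a positive multiple of $B(\log B)^{15}$. An extension that does not contain $\QQ(\cos(2\pi/9))$ has the generic profile, and only $O(B(\log B)^{12})$ of the failures are of this kind. So $100\%$ of the failures contain $\QQ(\cos(2\pi/9))$. Among all $G$-extensions, $0\%$ contain it, since without local conditions the generic profile has $b=25$ and the others have $b\le16$.
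\end{example}

\begin{thebibliography}{99}

\bibitem{CKR}
S. Chan, P. Koymans, N. Rome, Serre's problem for multiple conics. \texttt{arXiv:2504.21792}.

\bibitem{FK}
\'E. Fouvry, J. Kl\"uners, On the 4-rank of class groups of quadratic number fields. \emph{Invent. Math.} \textbf{167} (2007), 455--513.

\bibitem{HNP}
C. Frei, D. Loughran, R. Newton, The Hasse norm principle for abelian extensions. \emph{Amer. J. Math.} \textbf{140} (2018), 1639--1685.

\bibitem{HNP2}
C. Frei, D. Loughran, R. Newton, Number fields with prescribed norms. \emph{Comment. Math. Helv.} \textbf{97} (2022), 133--181.

\bibitem{Cor}
C. Frei, D. Loughran, R. Newton, The Hasse norm principle for abelian extensions -- corrigendum. arXiv, August 2023.

\bibitem{Gol}
L. J. Goldstein, A generalization of the Siegel--Walfisz theorem. \emph{Trans. Amer. Math. Soc.} \textbf{149} (1970), 417--429.

\bibitem{HB}
D. R. Heath-Brown, The size of Selmer groups for the congruent number problem. \emph{Invent. Math.} \textbf{111} (1993), 171--195.

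\bibitem{Hei}
H. Heilbronn, On the averages of some arithmetical functions of two variables. \emph{Mathematika} \textbf{5} (1958), 1--7.

\bibitem{Klu}
J. Kl\"uners, A counterexample to Malle's conjecture on the asymptotics of discriminants. \emph{C. R. Math. Acad. Sci. Paris} \textbf{340} (2005), 411--414.

\bibitem{Kou}
D. Koukoulopoulos, \emph{The distribution of prime numbers}. Graduate Studies in Mathematics 203, American Mathematical Society, 2019.

\bibitem{KP}
P. Koymans, C. Pagano, Malle's conjecture for fair counting functions. \texttt{arXiv:2309.04838}.

\bibitem{KR1}
P. Koymans, N. Rome, Weak approximation on the norm one torus. \emph{Compos. Math.} \textbf{160} (2024). \texttt{arXiv:2211.05911}.

\bibitem{KR2}
P. Koymans, N. Rome, A note on the Hasse norm principle. \emph{Bull. Lond. Math. Soc.} \textbf{56} (2024). \texttt{arXiv:2301.10136}.

\bibitem{LRS}
D. Loughran, N. Rome, E. Sofos, The leading constant for rational points in families. \texttt{arXiv:2210.13559}.

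\bibitem{LS}
D. Loughran, T. Santens, Malle's conjecture and Brauer groups of stacks. \texttt{arXiv:2412.04196}.

\bibitem{Neu}
J. Neukirch, \emph{Algebraic number theory}. Grundlehren der mathematischen Wissenschaften 322, Springer, 1999.

\bibitem{Rom}
N. Rome, The Hasse norm principle for biquadratic extensions. \emph{J. Th\'eor. Nombres Bordeaux} \textbf{30} (2018), 947--964.

\bibitem{San}
J.-J. Sansuc, Groupe de Brauer et arithm\'etique des groupes alg\'ebriques lin\'eaires sur un corps de nombres. \emph{J. Reine Angew. Math.} \textbf{327} (1981), 12--80.

\bibitem{Tav}
J. Tavernier, Counting abelian number fields with restricted ramification type. \texttt{arXiv:2507.00448}.

\bibitem{Woo}
M. M. Wood, On the probabilities of local behaviors in abelian field extensions. \emph{Compos. Math.} \textbf{146} (2010), 102--128.

\bibitem{Wri}
D. Wright, Distribution of discriminants of abelian extensions. \emph{Proc. London Math. Soc.} \textbf{58} (1989), 17--50.

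\end{thebibliography}
\end{document}
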